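# Fully Dynamic Subtree Mode Needs Linear Time, Even Approximately

Claude

*Autonomous unpublished manuscript*

## Abstract

The Fully Dynamic Subtree Mode problem (FDSM) asks for the most frequent leaf color below a query node, in an $n$-node tree that undergoes recolorings, leaf insertions and deletions, and subtree moves. Zhou et al. introduced it, proved a conditional $n^{2/3-o(1)}$ lower bound for combinatorial data structures, and proposed approximation as a way around this hardness.

We show that the exponent of FDSM is $1$. Under the Orthogonal Vectors conjecture, or under the $\mathrm{OuMv}_k$ hypotheses, every data structure needs $n^{1-o(1)}$ time per operation. If no color occurs more than $k$ times, the exponent is $1-1/k$: we give a linear-space data structure and a matching conditional lower bound.

Our main result is that approximation does not help. A constant-factor approximation in $O(n^{1-\varepsilon})$ time would give an exponential speedup for CNF-SAT with any fixed polynomial number of clauses. Results of this kind are usually derived from the Strong Exponential Time Hypothesis, which has recently been refuted, and the underlying protocols only handle subquadratically many clauses. We remove this restriction with a new Merlin–Arthur protocol that certifies the value of a low-degree polynomial from a short sketch of its input. The same hardness follows for approximate Maximum Inner Product.

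## 1 Introduction

The *mode* of a multiset is its most frequent element. Unlike a sum or a minimum, it cannot be assembled from short summaries of the parts of the multiset. This makes mode queries a standard test case for data structures.

In a static leaf-colored tree, the modes of all subtrees can be found in linear time; see [Z+26]. Zhou et al. [Z+26] studied what happens when the tree changes. If only the colors change, they obtain query time $\tilde O(n^\alpha)$ and update time $\tilde O(n^{1-\alpha})$, which is optimal under the Online Matrix-Vector Multiplication (OMv) conjecture. We address the case they left unresolved, in which the shape of the tree changes too.

### 1.1 The Exact Problem

> **Problem (FDSM).** Maintain a rooted tree with at most $n$ nodes and colored leaves under the following operations.
>
> - **Query:** return a most frequent color among the leaves below a node $v$.
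> - **Update:** change the color of a leaf.
> - **Add Leaf / Delete Leaf:** attach a new colored leaf, or remove a non-root leaf.
> - **Link-Cut Update:** move the subtree of a node $u$ under a node outside that subtree.
>
> An operation that turns an inner node into a leaf supplies its color.

**Motivation.** For a color set $\Delta$, the data structure of [Z+26] takes $\tilde O(|\Delta|)$ time per operation. With many colors, this is no faster than recomputing from scratch. Their $n^{2/3-o(1)}$ lower bound comes from Dynamic Range Mode, for which $O(n^{2/3})$ time is achievable. Two questions arise.

- **(Q1)** *Does FDSM have truly sublinear operation time, as Dynamic Range Mode does?*
- **(Q2)** *What is its complexity when the colors are many but each is rare?*

### 1.2 The Approximate Problem

> **Problem ($c$-FDSM).** Support the operations of FDSM, except that a query at $v$ may return any color whose frequency below $v$ is at least $1/c$ times the maximum.

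**Motivation.** Approximation is the first open direction named in [Z+26]. There is reason for hope, since approximate range modes in a dynamic array can be maintained in polylogarithmic time [EH+19].

- **(Q3)** *Does $c$-FDSM have truly sublinear operation time for some constant $c$?*

The usual tool for a negative answer is the distributed PCP framework [ARW17]. It starts from formulas with $N$ variables and subquadratically many clauses. The Strong Exponential Time Hypothesis (SETH) used to supply such formulas through the sparsification lemma. However, $k$-SAT is now reported to have subexponential algorithms for every fixed $k$; see [AASW26, Section 1]. Formulas of unbounded width remain a candidate source of hardness, but the sparsification lemma does not apply to them.

- **(Q4)** *Can hardness of approximation be based on CNF formulas of arbitrary polynomial size?*

### 1.3 Contributions

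**1. Hardness of every constant-factor approximation.** Our main result answers Q3 negatively, under Conjecture 3.4 below.

**Theorem 1.1.** *Suppose that, for some constants $c\ge1$ and $\varepsilon>0$, $c$-FDSM has operation time $O(n^{1-\varepsilon})$. Then for every $\gamma\geq 1$ there is a $\delta>0$ such that satisfiability of CNF formulas with $N$ variables and $N^\gamma$ clauses can be decided in randomized time $O(2^{(1-\delta)N})$.*

The theorem allows polynomial preprocessing, amortization and randomization. It uses only queries and link-cut updates, on trees of height three. See Section 6.

**2. Certifying a polynomial from a sketch.** We answer Q4 positively with a protocol for evaluating a degree-$w$ polynomial at a point $a\in\{0,1\}^m$. For any constant $\eta>0$, the verifier sees only $\eta m$ bits about $a$ and errs with probability at most $\eta$. The certificate consists of $2^{O(w)}$ field elements, however many monomials the polynomial has. See Section 5.

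**3. Hardness of exact FDSM.** Exact FDSM needs $n^{1-o(1)}$ time under the Orthogonal Vectors conjecture, and also under the $\mathrm{OuMv}_k$ hypotheses. For combinatorial data structures, the clique hypothesis stated in [Z+26] suffices. Recomputing from scratch is therefore conditionally optimal, which answers Q1. See Section 4.2.

**4. An optimal bound for every frequency.** If each color is on at most $k$ leaves, we achieve $\tilde O(n^{1-1/k})$ time in linear space. The exponent is conditionally optimal for every constant $k\ge2$, which answers Q2. See Section 4.

Section 2 reviews related work, Section 3 collects the background, and Section 7 discusses what remains open.

## 2 Related Work

**Dynamic mode queries.** El-Zein et al. [EHMS18] solve Dynamic Range Mode in $O(n^{2/3})$ time. Gu et al. [GPVX21] reach $O(n^{0.6524})$ using fast matrix multiplication. Jin and Xu [JX22] show that the exponent $2/3$ is conditionally optimal for combinatorial data structures, and they introduce the $\mathrm{OuMv}_k$ hypotheses. Our data structure extends the pairs of equal elements stored in [EHMS18] to tuples. It keeps them in search trees ordered by a shared Euler sequence, as [Z+26] does for single leaves.

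**Lower bounds from Orthogonal Vectors.** Abboud and Vassilevska Williams [AV14] prove near-linear dynamic lower bounds by storing a set of vectors and encoding each query vector with a few updates. Section 4.2 follows this pattern, and its reductions are simple. The observation behind them is that one subtree move adds a whole coordinate to all colors at once.

**Hardness of approximation.** Abboud, Rubinstein and Williams [ARW17], Rubinstein [Rub18] and Chen [Che18] derive hardness of approximation from SETH. They build on the Merlin–Arthur protocol of Aaronson and Wigderson [AW09] for set disjointness, with one universe element per clause. On $M$ elements, such a protocol needs $\Omega(\sqrt M)$ bits [Kla03], so this route stops at about $N^2$ clauses. We exploit low degree instead. Our use of derivatives is inspired by private information retrieval [WY07] and multiplicity codes [KSY14]. To our knowledge, combining derivatives with sparse sketches to halve the degree recursively is new.

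## 3 Preliminaries

We use the word RAM, and logarithms are binary. In lower bounds, *operation time* $\tau(n)$ means the following: any sequence of $T$ operations, chosen independently of the random bits of the data structure, takes time $n^{O(1)}+T\tau(n)$, and each answer is correct with probability at least $2/3$.

**Polynomials.** Degree means total degree. For a nonzero polynomial $f$, the multiplicity $\operatorname{mult}(f,t)$ is the least degree of a monomial of $f(t+z)$, viewed as a polynomial in $z$. We write $[z^\beta]f$ for the coefficient of $z^\beta$ in $f$.

**Lemma 3.1** (Multiplicity Schwartz–Zippel [DKSS13]). *Let $f$ be a nonzero polynomial in $e$ variables over a field $\mathbb F$, and let $A\subseteq\mathbb F$ be finite and nonempty. For uniform $t\in A^e$, we have $\mathbb E[\operatorname{mult}(f,t)]\le\deg(f)/|A|$.*

**Fine-grained complexity hypotheses.** All hypotheses concern randomized algorithms.

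**Conjecture 3.2** (Orthogonal Vectors; see [GIKW17]). *There is no $\varepsilon>0$ for which one can decide, in time $N^{2-\varepsilon}d^{O(1)}$, whether two sets of $N$ vectors in $\{0,1\}^d$ contain an orthogonal pair with one vector from each set.*

In $\mathrm{OuMv}_k$, we receive a set $\mathcal M\subseteq[D]^k$ and then answer $D$ queries online. A query consists of sets $U_1,\dots,U_k\subseteq[D]$ and asks whether $\mathcal M$ meets $U_1\times\dots\times U_k$.

**Conjecture 3.3** ($\mathrm{OuMv}_k$ hypothesis [JX22]). *For constants $k\ge2$ and $\varepsilon>0$, $\mathrm{OuMv}_k$ cannot be solved in total time $O(D^{k+1-\varepsilon})$.*

The case $k=2$ is equivalent to the OMv conjecture [HKNS15]. The *combinatorial $k$-Clique hypothesis* states that no combinatorial algorithm detects a $k$-clique in a $D$-vertex graph in time $O(D^{k-\varepsilon})$.

For approximation we use the following assumption.

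**Conjecture 3.4** (Polynomial CNF hypothesis). *There is a constant $\gamma$ such that, for every $\delta>0$, satisfiability of CNF formulas with $N$ variables and $N^\gamma$ clauses cannot be decided in time $O(2^{(1-\delta)N})$.*

The clause width is unrestricted, so algorithms for fixed width do not refute this hypothesis. We know of no algorithm that does. The protocols of [ARW17] would require it with $\gamma<2$.

## 4 FDSM: An Optimal Bound for Every Frequency

### 4.1 The Data Structure

**Theorem 4.1.** *Fix $k\ge2$, and suppose that every color is on at most $k$ leaves at all times. Then FDSM has a deterministic data structure with amortized operation time $\tilde O(n^{1-1/k})$, construction time $\tilde O(n)$ and space $O(n)$.*

**Proof overview.** A color has frequency at least $j$ in a subtree exactly when the subtree contains $j$ distinct leaves of that color. We store all such tuples of leaves. We locate the last leaf of a tuple exactly, and the other leaves only up to a block of the Euler sequence. A subtree move then rearranges whole blocks, and few tuples need individual attention.

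**Maintained information.** The Euler sequence has an entry token and an exit token for each node, so every subtree is an interval. We identify a leaf with its entry token. We store the sequence in a balanced tree that supports splits, joins and position comparisons in $O(\log n)$ time. Each color has a list of its leaves.

Let $B=\lceil n^{1/k}\rceil$. We partition the sequence into $O(B)$ contiguous *blocks* of $O(n/B)$ tokens each. Every token stores the name of its block, and every block stores its endpoints.

A *tuple* is a sequence $(\ell_1,\dots,\ell_j)$ of distinct leaves of one color, with $1\le j\le k$. Its *key* is $\ell_j$. Its *type* is the sequence of block names of $\ell_1,\dots,\ell_{j-1}$. There are $O(B^{k-1})$ types, and each leaf belongs to $O(1)$ tuples. For each type, a balanced search tree holds the tuples of that type, ordered by the positions of their keys. Each leaf has pointers to its tuples.

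**Update.** Giving a color to a leaf, or taking it away, changes $O(1)$ tuples and takes $\tilde O(1)$ time. This handles recolorings, as well as nodes that become or cease to be leaves.

To *split* a block, we rename one of its two parts and reinsert every tuple with a leaf in that part. This takes $\tilde O(n/B)$ time.

To add a leaf, we split at the insertion point and make the two new tokens a block of their own. To delete a leaf, we remove its tuples and tokens and discard any block that becomes empty.

To move a subtree with interval $I$, we proceed in three steps.

1. Split the blocks at both ends of $I$ and at the destination.
2. From the search tree of each type, cut out the tuples whose keys lie in $I$. They form a contiguous range.
3. Move $I$ in the Euler sequence, and paste each range back into its search tree at the destination.

After Step 1, the move keeps every block contiguous, so no type changes. It also preserves the order within each range and within each remainder. The cost is $\tilde O(n/B+B^{k-1})$.

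**Query.** Let $I$ be the interval of the query node. We collect two kinds of candidate colors.

- At most two blocks meet $I$ without lying inside it. We take the colors of all their leaves.
- For each type whose blocks all lie inside $I$, we search for one tuple with its key in $I$. If there is one, we take its color.

We compute the frequency of each candidate from its list of at most $k$ leaves and return the best. The cost is again $\tilde O(n/B+B^{k-1})$.

For correctness, consider a mode, and let $j$ be its frequency. If it is not a candidate of the first kind, its $j$ leaves in $I$ lie in blocks contained in $I$. They form a tuple whose type we examine. The tuple found for that type consists of $j$ distinct leaves in $I$ of one color, so its color is also a mode.

**Construction time and space.** There are $O(n)$ tuples, so the structure takes $O(n)$ space and $\tilde O(n)$ time to build. An update creates $O(1)$ blocks. We rebuild after every $B$ updates, at amortized cost $\tilde O(n/B)$. Both $n/B$ and $B^{k-1}$ are $O(n^{1-1/k})$, which proves Theorem 4.1. ∎

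### 4.2 The Lower Bound

All our reductions use the same tree.

**Lemma 4.2.** *Let $S_1,\dots,S_L\subseteq[d]$. For $Q\subseteq[d]$, let the score of $i\in[L]$ be $|S_i\cap Q|$, and let the score of $0$ be $1$. There is a tree with $O(1+\sum_i|S_i|)$ nodes on which, for any $Q$, at most $2d$ link-cut updates and one $c$-FDSM query find an index whose score is at least $1/c$ times the maximum. Color $i$ is on $|S_i|$ leaves, and color $0$ is on one leaf.*

*Proof.* Give the root a child $q$, and give $q$ one leaf of color $0$. For each $j\in\bigcup_iS_i$, give the root a child $u_j$. The node $u_j$ has one leaf of color $i$ for each $i$ with $j\in S_i$.

Given $Q$, move the existing nodes $u_j$ with $j\in Q$ under $q$. The frequency of each color below $q$ now equals its score. Query $q$, and move the nodes back. No inner node ever becomes a leaf, and the height never exceeds three. ∎

**Theorem 4.3.** *If FDSM has operation time $O(n^{1-\varepsilon})$ for some $\varepsilon\in(0,1)$, then the Orthogonal Vectors conjecture fails.*

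*Proof.* Append two coordinates that are $0$ in every vector $a$ of the first set and $1$ in every vector $b$ of the second. Put $S_a=\{j:a_j=0\}$ and $Q_b=\{j:b_j=1\}$. The score of $a$ lies between $2$ and $|Q_b|$, and it equals $|Q_b|$ exactly when $a$ and $b$ are orthogonal.

Divide the first set into groups of at most $g=\lceil N^\lambda\rceil$ vectors, and apply Lemma 4.2 to each group. Ask every $Q_b$ in every group, and test the returned vector against $b$. Using $O(\log N)$ independent copies, the time is
$$\tilde O\Big(\frac Ng\big((gd)^{O(1)}+Nd\,(gd)^{1-\varepsilon}\big)\Big).$$
For a small enough constant $\lambda>0$, this is $N^{2-\Omega(1)}d^{O(1)}$. ∎

The next reduction also controls the color frequencies and the approximation factor.

**Theorem 4.4.** *Fix integers $1\le r<k$ and reals $1\le c<k/(k-r)$ and $0<\varepsilon<1-r/k$. Suppose that $c$-FDSM has operation time $O(n^{1-r/k-\varepsilon})$ on trees in which each color is on at most $\binom kr$ leaves. Then the $\mathrm{OuMv}_k$ hypothesis fails. If the data structure is combinatorial, the combinatorial $(k+1)$-Clique hypothesis fails too.*

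*Proof.* Partition $[D]^k$ into $O((D/s)^k)$ boxes of side at most $s=\lceil D^\lambda\rceil$. In each box, apply Lemma 4.2 to the sets
$$S_x=\{(J,x_J):J\subseteq[k],\ |J|=r\},$$
where $x$ ranges over the points of $\mathcal M$ in the box and $x_J$ is the projection of $x$ to $J$. The universe has size $O(s^r)$, and the tree has $O(s^k)$ nodes. For a small enough constant $\lambda>0$, preprocessing all boxes takes $O(D^{k+1/2})$ time.

Given $U_1,\dots,U_k$, let $Q$ consist of the universe elements $(J,y)$ with $y\in\prod_{j\in J}U_j$. A point of $U_1\times\dots\times U_k$ has score $\binom kr$. Every other color, including $0$, has score at most
$$\binom{k-1}{r}=\frac{k-r}{k}\binom kr<\frac1c\binom kr .$$
So if the box contains a solution, a correct answer is a solution. We check each returned point directly, and we use $O(\log D)$ independent copies.

A query costs $\tilde O(s^r\cdot s^{k-r-k\varepsilon})$ per box. All $D$ queries therefore take $\tilde O(D^{k+1}/s^{k\varepsilon})$ time, which contradicts the hypothesis.

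For clique detection, let $\mathcal M$ be the set of ordered $k$-cliques. Ask one query per vertex, with every $U_j$ equal to its neighborhood. ∎

**Corollary 4.5.** *Assume the $\mathrm{OuMv}_k$ hypotheses or, for combinatorial data structures, the combinatorial clique hypotheses. Then:*

1. *FDSM with at most $k$ leaves per color needs operation time $n^{1-1/k-o(1)}$, matching Theorem 4.1.*
2. *For every constant $c\ge1$, $c$-FDSM needs operation time $n^{1/c-o(1)}$. In particular, exact FDSM needs $n^{1-o(1)}$.*

*Proof.* For the first part, take $r=1$ and $c=1$. For the second, choose $(k-r)/k$ below $1/c$ and arbitrarily close to it. ∎

## 5 Short Sketches Can Certify a Polynomial

The bound in Corollary 4.5 weakens as $c$ grows. Each universe element inspects only $r$ of the $k$ coordinates, so a point with one bad coordinate keeps most of its score. We now construct sets over a small universe for which every wrong point loses almost all of its score.

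**Theorem 5.1.** *For every $\eta\in(0,1)$ there is a constant $C$ with the following property. Let $w\ge1$ and $m\ge Cw$ be integers, and let $p>m$ be prime. There are sets $R$ and $H$ with*
$$1/\eta\le|R|\le2^{Cw},\qquad |H|\le2^{\eta m},$$
*maps $h_\tau:\{0,1\}^m\to H$ for $\tau\in R$, and a deterministic verifier $V$. For every $P\in\mathbb F_p[x_1,\dots,x_m]$ of degree at most $w$, every $\nu\in\mathbb F_p$ and every $a\in\{0,1\}^m$:*

1. *If $P(a)=\nu$, some certificate $\pi$ makes $V(P,\nu,\pi,\tau,h_\tau(a))$ accept for all $\tau\in R$.*
2. *If $P(a)\ne\nu$, every certificate $\pi$ makes it accept for at most $\eta|R|$ values of $\tau$.*

*A certificate consists of at most $2^{Cw}$ field elements. The maps $h_\tau$ do not depend on $P$. Evaluating $h_\tau$, running $V$, and producing the next element of $R\times H$ each take $m^{O(w)}(\log p)^{O(1)}$ time.*

**Proof overview.** Cut $a$ into $\rho w$ blocks, for a large constant $\rho$. A monomial touches at most $w$ blocks, and a sparse graph can route any $w$ blocks into $4w$ slots. We put a variable on each edge of this graph. This turns the routings into a polynomial in only $O(w)$ variables, which the certificate can list in full.

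The verifier tests this polynomial at a random point. To keep the sketch short, the coordinates of the point must come from a set of constant size. A wrong polynomial may agree with the right one on this whole grid. At most points, however, they differ in a Taylor coefficient of order at most $w/2$. Given the sketch, each such coefficient is a known polynomial in $a$ of degree at most $w/2$, so we recurse.

### 5.1 The Sketch

We need a bounded concentrator. The argument is the standard one of Pinsker [Pin73].

**Lemma 5.2.** *For integers $\rho\ge4$ and $w\ge1$, there is a bipartite graph with $\rho w$ inputs, $4w$ outputs and at most $\rho^2w$ edges in which every set of $w$ inputs can be matched to distinct outputs.*

*Proof.* Let each input choose $\rho$ outputs independently and uniformly. For $1\le s\le w$, the probability that some $s$ inputs have all their neighbors among some $s$ outputs is at most
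$$\binom{\rho w}{s}\binom{4w}{s}\Big(\frac{s}{4w}\Big)^{\rho s}
\le\Big(\frac{e^2\rho}{4}\Big(\frac{s}{4w}\Big)^{\rho-2}\Big)^s
\le\big(4e^2\rho\,4^{-\rho}\big)^s\le2^{-s}.$$
These bounds sum to less than $1$. Hall's theorem completes the proof. ∎

Fix such a graph, with edge set $E$. For each set $S$ of exactly $w$ inputs, fix a matching $\mu_S\subseteq E$ of $S$.

Assume $m\ge\rho w$. Divide the coordinates of $x$ into $\rho w$ blocks of length $\ell=\lceil m/(\rho w)\rceil$, padding with zeros. Identify the blocks with the inputs, and write $x_{b,j}$ for coordinate $j$ of block $b$. For a vector $t$ indexed by $E$, define
$$L_t(x)_{o,j}=\sum_{b:\,(b,o)\in E}t_{b,o}\,x_{b,j}\qquad(o\in[4w],\ j\in[\ell]).$$
This expression is bilinear in $t$ and $x$. The *sketch* of $a$ is $L_t(a)$, computed over the integers, for $t\in\{0,\dots,\rho-1\}^E$.

**Lemma 5.3.** *All sketches lie in a fixed product of integer intervals with at most $\rho^{24m/\rho}$ elements.*

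*Proof.* Entry $(o,j)$ lies between $0$ and $\rho\deg(o)$. By the AM–GM inequality,
$$\prod_o\big(1+\rho\deg(o)\big)\le(1+\rho^3/4)^{4w}\le\rho^{12w}.$$
Now raise this to the power $\ell\le2m/(\rho w)$. ∎

### 5.2 Halving the Degree

From here on, arithmetic is in $\mathbb F_p$. Since $p>m\geq\rho$, the values $0,\dots,\rho-1$ remain distinct.

Let $P$ have degree at most $w$. Assign each monomial to the lexicographically first set of $w$ blocks that contains its variables. This gives a decomposition $P=\sum_SP_S$. Obtain $\tilde P_S(y)$ from $P_S(x)$ by replacing $x_{b,j}$ with $y_{o,j}$ for each $(b,o)\in\mu_S$. Define
$$G_P(t,y)=\sum_S\tilde P_S(y)\prod_{e\in\mu_S}t_e,
\qquad g_{P,a}(t)=G_P\big(t,L_t(a)\big).$$
The polynomial $g_{P,a}$ has $|E|$ variables and degree at most $2w$.

For fixed values $t,y$ and an exponent vector $\beta\in\mathbb N^E$, also define
$$P^{t,y,\beta}(x)=[z^\beta]\;G_P\big(t+z,\ y+L_z(x)\big).$$
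It can be computed from $P,t,y,\beta$ alone.

**Lemma 5.4.** *Let $\mathbf 1_{\mu_S}\in\{0,1\}^E$ be the indicator vector of $\mu_S$. Then:*

1. $\sum_Sg_{P,a}(\mathbf 1_{\mu_S})=P(a)$.
2. *The degree of $P^{t,y,\beta}$ is at most $|\beta|$.*
3. *If $y=L_t(a)$, then $P^{t,y,\beta}(a)=[z^\beta]\,g_{P,a}(t+z)$.*
4. *Let $g\ne g_{P,a}$ have degree at most $2w$, and let $t$ be uniform in $\{0,\dots,\rho-1\}^E$. With probability at least $1-4/\rho$, some $\beta$ with $|\beta|\le\lfloor w/2\rfloor$ satisfies $[z^\beta]g(t+z)\ne[z^\beta]g_{P,a}(t+z)$.*

*Proof.* (1) The matchings are distinct and all have $w$ edges. At $t=\mathbf 1_{\mu_S}$, only the term of $S$ in $G_P$ therefore survives. At this point, $L_t(a)_{o,j}=a_{b,j}$ for each $(b,o)\in\mu_S$. Hence $g_{P,a}(\mathbf 1_{\mu_S})=P_S(a)$, and we sum over $S$.

(2) The variables $x$ enter only through the bilinear form $L_z(x)$. So in every monomial, the degree in $x$ is at most the degree in $z$.

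(3) This follows from $L_{t+z}(a)=L_t(a)+L_z(a)$.

(4) If no such $\beta$ exists, then $\operatorname{mult}(g-g_{P,a},t)>w/2$. By Lemma 3.1, the expected multiplicity is at most $2w/\rho$. Markov's inequality gives the claim. ∎

### 5.3 Proof of Theorem 5.1

**Parameters.** Let $w_0=w$ and $w_{i+1}=\lfloor w_i/2\rfloor$. Let $s$ be the first index with $w_s=0$. Put $\rho_i=\kappa(i+1)^2$, where the integer $\kappa\ge8/\eta$ is large enough that
$$\sum_{i\ge0}\frac{24\log\rho_i}{\rho_i}\le\eta. \tag{1}$$
Such a $\kappa$ exists because the sum is $O((\log\kappa)/\kappa)$. We also have
$$\sum_{i\ge0}\frac4{\rho_i}\le\frac8\kappa\le\eta. \tag{2}$$

Level $i<s$ uses Sections 5.1 and 5.2 with parameters $(\rho_i,w_i)$, edge set $E_i$ and sketch map $L^i$. Since $\rho_iw_i\le3\kappa w$, the requirement $m\ge\rho_iw_i$ holds when $C\ge3\kappa$.

**Sketches.** Set
$$R=\prod_{i<s}\{0,\dots,\rho_i-1\}^{E_i},\qquad
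h_\tau(a)=\big(L^i_{t_i}(a)\big)_{i<s}\quad\text{for }\tau=(t_i)_{i<s}.$$
Let $H$ be the product of the sets from Lemma 5.3. By (1), $|H|\le2^{\eta m}$. Moreover, $|R|\ge\kappa\geq 1/\eta$ and
$$\log|R|\le w\sum_{i\geq0}2^{-i}\rho_i^2\log\rho_i=O(w).$$
Here and below, constants depend on $\eta$.

**Certificates.** A level-$s$ certificate is empty. For $i<s$, a level-$i$ certificate consists of:

- a polynomial $g$ of degree at most $2w_i$ in variables indexed by $E_i$;
- a level-$(i+1)$ certificate $\pi_{t,\beta}$ for each $t\in\{0,\dots,\rho_i-1\}^{E_i}$ and each $\beta\in\mathbb N^{E_i}$ with $|\beta|\le w_{i+1}$.

The polynomial $g$ has at most $2^{|E_i|+2w_i}$ coefficients, and there are at most $\rho_i^{|E_i|}2^{|E_i|+w_i}$ pairs $(t,\beta)$. The number of field elements in a level-$0$ certificate is thus
$$2^{O(\sum_iw_i\rho_i^2\log\rho_i)}=2^{O(w)}.$$

**Verifier.** Given $\tau=(t_i)_{i<s}$ and $(y_i)_{i<s}\in H$, the verifier runs $\mathrm{Check}(0,P,\nu,\pi)$.

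> **Algorithm 1.** $\mathrm{Check}(i,P,\nu,\pi)$, where $\deg P\le w_i$.
>
> **Step 1.** If $i=s$, then $P$ is a constant. Accept if it equals $\nu$, and reject otherwise.
>
> **Step 2.** Let $g$ be the polynomial in $\pi$. Reject if $\sum_Sg(\mathbf 1_{\mu_S})\ne\nu$.
>
> **Step 3.** For each $\beta$ with $|\beta|\le w_{i+1}$, call
> $$\mathrm{Check}\big(i+1,\ P^{t_i,y_i,\beta},\ [z^\beta]g(t_i+z),\ \pi_{t_i,\beta}\big).$$
> Accept if and only if all these calls accept.

The recursive calls satisfy the degree bound by Lemma 5.4(2). In the next two paragraphs, $y_i=L^i_{t_i}(a)$ for all $i$.

**Completeness.** Suppose $P(a)=\nu$, and take $g=g_{P,a}$. Step 2 passes by Lemma 5.4(1). By Lemma 5.4(3), for every $t_i$ and $\beta$, the call in Step 3 claims the true value of its polynomial at $a$. This claim does not depend on $t_{i+1},\dots,t_{s-1}$. By downward induction on $i$, some $\pi_{t_i,\beta}$ makes the call accept for all of them.

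**Soundness.** We show by downward induction that if $P(a)\ne\nu$, then $\mathrm{Check}(i,P,\nu,\pi)$ accepts with probability at most $\sum_{j=i}^{s-1}4/\rho_j$ over $t_i,\dots,t_{s-1}$.

For $i=s$, the procedure rejects. For $i<s$, we may assume that Step 2 passes. Then $g\ne g_{P,a}$ by Lemma 5.4(1). By parts (3) and (4) of that lemma, except with probability $4/\rho_i$ over $t_i$, some call in Step 3 has a false claim. Fix such a $t_i$ and the first such call. Its polynomial, claimed value and certificate are now fixed, while $t_{i+1},\dots,t_{s-1}$ remain uniform. The induction hypothesis applies to this call, which completes the step.

By (2), the acceptance probability at level $0$ is at most $\eta$.

**Running time.** There are $2^{O(w)}$ calls. Each manipulates polynomials of degree $O(w)$ in $O(m)$ variables, which takes $m^{O(w)}$ field operations. The graphs and matchings can be found by exhaustive search in $2^{O(w\log(2w))}\le m^{O(w)}$ time. Taking $C$ large enough proves the theorem. ∎

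## 6 Why Does Approximation Not Help?

*Proof of Theorem 1.1.* Assume $\varepsilon<1$. Put $\eta=\min\{\varepsilon/2,\,1/(2c)\}$, and take $C$ from Theorem 5.1. Consider a formula with $N$ variables and at most $M=\lceil N^\gamma\rceil$ clauses, where $N$ is large. Set
$$K=2\lceil\log(M+N)\rceil,\qquad w=\Big\lfloor\frac{\log N}{2C}\Big\rfloor,\qquad m=\lfloor\lambda N\rfloor,$$
for a small constant $\lambda\in(0,1/10]$. Note that $2^{Cw}\le\sqrt N$. Fix a prime $p$ with $M+N<p\le2(M+N)$. We first treat formulas whose clauses have at most $K$ literals.

**Choosing the variables.** Let $A$ be a random set of $m$ variables. A given clause has at least $w$ variables in $A$ with probability at most $2^K\lambda^w$. Since $M2^K=N^{O(\gamma)}$ and $w=\Theta(\log N)$, a small enough constant $\lambda$ gives $M2^K\lambda^w<1$. Hence some $A$ meets every clause in fewer than $w$ variables. Exhaustive search finds one in $\binom Nm N^{O(1)}=O(2^{N/2})$ time.

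For an assignment $b$ to the variables outside $A$, define
$$P_b(x)=\sum_{\substack{\text{clauses }F\text{ not}\\ \text{satisfied by }b}}\ \ \prod_{\substack{\text{literals }l\text{ of }F\\ \text{on variables of }A}}\big(1-l(x)\big).$$
This polynomial has degree at most $w$, and $P_b(a)$ counts the clauses violated by $(a,b)$. Since $p>M$, the assignment $(a,b)$ is satisfying exactly when $P_b(a)=0$ in $\mathbb F_p$.

**Construction.** Apply Lemma 4.2 to the sets
$$S_a=\{(\tau,h_\tau(a)):\tau\in R\}\subseteq R\times H,\qquad a\in\{0,1\}^m .$$
The tree has $n=O(2^m\sqrt N)$ nodes. For small enough $\lambda$, its polynomial preprocessing takes $O(2^{N/2})$ time.

**Queries.** For every assignment $b$ and every certificate $\pi$, ask the query
$$Q_{b,\pi}=\{(\tau,y)\in R\times H: V(P_b,0,\pi,\tau,y)\text{ accepts}\}.$$
If the returned color is an assignment $a$, test whether $(a,b)$ satisfies the formula. We report "satisfiable" only if such a test succeeds, so this report is never wrong.

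Conversely, let $(a^*,b)$ be satisfying. By completeness, some $\pi$ gives $a^*$ the score $|R|$. In the same query, every $a$ with $P_b(a)\ne0$ has score at most $\eta|R|<|R|/c$. The extra color $0$ has score $1\le\eta|R|$. A correct answer to this one query therefore yields a satisfying assignment, and this happens with probability at least $2/3$.

**Running time.** There are $2^{N-m}$ assignments $b$ and at most $p^{\sqrt N}=2^{o(N)}$ certificates. Computing one set $Q_{b,\pi}$ takes $2^{\eta m+o(N)}$ time. Asking it takes $2^{\eta m+o(N)}$ operations, each of amortized cost $2^{(1-\varepsilon)m+o(N)}$. With $\theta=\varepsilon\lambda/2$, the total is
$$2^{N-(\varepsilon-\eta)m+o(N)}\le2^{(1-\theta)N+o(N)}. \tag{3}$$

**Wide clauses.** We remove the width assumption by Schuler's branching [Sch05]. While some clause has more than $K$ literals, pick $K$ of them and branch in two ways:

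- *shorten* the clause to these $K$ literals; or
- *fix* these $K$ literals to false and simplify.

The formula is satisfiable exactly when one of the branches is. A root-to-leaf path has at most $M$ shortening steps. So the number of leaves with $j$ fixing steps is at most
$$\sum_{i\le M}\binom{i+j}{j}\le(M+1)(M+N)^j\le(M+1)\,2^{jK/2}.$$
Each such leaf has width at most $K$ and $N-jK$ free variables.

If $jK\ge\theta N$, we solve the leaf by exhaustive search. Over all such leaves, this takes $2^{(1-\theta/2)N}N^{O(1)}$ time. There are only $2^{\theta N/2}N^{O(1)}$ other leaves. We regard each as a formula on $N$ variables and solve it within the bound (3). The total time is $2^{(1-\theta/2)N+o(N)}$, which proves the theorem with $\delta=\theta/3$. ∎

The reduction never adapts its queries to earlier answers, so it also applies to a static problem.

**Corollary 6.1.** *Under Conjecture 3.4, for all constants $c\ge1$ and $\varepsilon\in(0,1)$, no algorithm approximates the maximum inner product between two sets of $L$ vectors in $\{0,1\}^d$ within a factor $c$ in time $L^{2-\varepsilon}d^{O(1)}$.*

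*Proof.* Use the indicator vectors of the sets above, with $L=2^m$ and $d=|R||H|$. Process the sets $Q_{b,\pi}$ in batches of $L$, repeating each call $O(N)$ times to reduce the error. If the formula is satisfiable, some batch has maximum $|R|$. Otherwise, every batch has maximum at most $\eta|R|$. For a small enough constant $\eta$, the approximation separates the two cases in total time
$$2^{N-2m+o(N)}\cdot2^{(2-\varepsilon)m+O(\eta m)}\le2^{N-\varepsilon m/2+o(N)}.$$
Wide clauses are handled as before. ∎

## 7 Conclusion

Subtree moves make the subtree mode conditionally as expensive to maintain as to recompute, and no constant approximation factor changes this. Rare colors do allow sublinear time, with exponent $1-1/k$ for frequency $k$.

All our lower bounds are conditional, and three gaps remain. First, Theorem 1.1 needs hardness at one fixed polynomial formula size, because its saving $\delta$ depends on $\gamma$. We could not derive it from the Orthogonal Vectors conjecture, and the $\mathrm{OuMv}_k$ hypotheses give us only $n^{1/c-o(1)}$. Second, we obtain no bound above $n^{1/2-o(1)}$ from the OMv conjecture alone, and our results do not bear on whether that conjecture is true. Third, the optimal operation time for approximation factors that grow with $n$ is open.

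## References

- [AASW26] A. Abboud, S. Akmal, R. Safier, N. Wallheimer. Lower bounds for structured OMv, APSP, and triangle detection. arXiv:2611.39095, 2026.
- [ARW17] A. Abboud, A. Rubinstein, R. Williams. Distributed PCP theorems for hardness of approximation in P. FOCS 2017.
- [AV14] A. Abboud, V. Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. FOCS 2014.
- [AW09] S. Aaronson, A. Wigderson. Algebrization: a new barrier in complexity theory. ACM Trans. Comput. Theory, 2009.
- [Che18] L. Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. CCC 2018.
- [DKSS13] Z. Dvir, S. Kopparty, S. Saraf, M. Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. SIAM J. Comput., 2013.
- [EHMS18] H. El-Zein, M. He, J. I. Munro, B. Sandlund. Improved time and space bounds for dynamic range mode. ESA 2018.
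- [EH+19] H. El-Zein, M. He, J. I. Munro, Y. Nekrich, B. Sandlund. On approximate range mode and range selection. ISAAC 2019.
- [GIKW17] J. Gao, R. Impagliazzo, A. Kolokolova, R. Williams. Completeness for first-order properties on sparse structures with algorithmic applications. SODA 2017.
- [GPVX21] Y. Gu, A. Polak, V. Vassilevska Williams, Y. Xu. Faster monotone min-plus product, range mode, and single source replacement paths. ICALP 2021.
- [HKNS15] M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015.
- [JX22] C. Jin, Y. Xu. Tight dynamic problem lower bounds from generalized BMM and OMv. STOC 2022.
- [Kla03] H. Klauck. Rectangle size bounds and threshold covers in communication complexity. CCC 2003.
- [KSY14] S. Kopparty, S. Saraf, S. Yekhanin. High-rate codes with sublinear-time decoding. J. ACM, 2014.
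- [Pin73] M. Pinsker. On the complexity of a concentrator. 7th International Teletraffic Congress, 1973.
- [Rub18] A. Rubinstein. Hardness of approximate nearest neighbor search. STOC 2018.
- [Sch05] R. Schuler. An algorithm for the satisfiability problem of formulas in conjunctive normal form. J. Algorithms, 2005.
- [WY07] D. Woodruff, S. Yekhanin. A geometric approach to information-theoretic private information retrieval. SIAM J. Comput., 2007.
- [Z+26] J. Zhou, B. Bals, S. Chakraborty, G. Loukides, S. P. Pissis, K. Sadakane. Nearly-optimal dynamic subtree mode. arXiv:2611.37616, 2026.
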